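\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\avg}{\operatorname{avg}}

\title{A Nearly Logarithmic Lower Bound for Ordinal Maximin Share Allocation of Chores and Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ agents with additive costs can split a set of chores into $d$ bundles that she finds acceptable. How much larger than $d$ must $n$ be to ensure an allocation that everyone accepts? We show that a margin of $\Omega(\log n/\log\log n)$ agents can be necessary. That is, $1$-out-of-$(n-c)$ maximin share allocations need not exist for $c$ of this order. The same holds for $1$-out-of-$(n+c)$ maximin share allocations of goods. Our instances have maximin partitions with at most seven items per bundle. For such instances a margin of $O(\log n)$ always suffices, so there the bound is tight up to a factor $O(\log\log n)$.
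\end{abstract}

\section{Introduction}\label{sec-intro}

The maximin share of Budish~\cite{Budish} is a standard benchmark for dividing indivisible items. An agent splits the items into $n$ bundles and receives the worst one, and her share is the best outcome she can secure in this way. With additive valuations it may be impossible to give all agents their shares, both for goods~\cite{KPW} and for chores~\cite{ARSW}. Much of the work in the area asks how far the benchmark has to be relaxed.

For chores, an agent can be viewed as a bin whose capacity is her share. Huang and Lu~\cite{HL} used this view to adapt First Fit Decreasing to agents with different costs, and obtained an $\frac{11}{9}$-approximation. As they point out, a packing problem can be relaxed in two ways: the bins can be enlarged, or more bins can be added. Enlarging the bins gives multiplicative approximation. There the best ratio is now known to tend to $1$ as the number of agents grows~\cite{LLTWZ,FG2}.

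Adding bins gives \emph{ordinal} approximation. Each agent computes her share with $d$ bundles instead of $n$, and must receive that share in full. One takes $d<n$ for chores and $d>n$ for goods. Budish's work raised the question of whether the margin $|n-d|=1$ is enough. The known upper bounds on the margin have recently dropped from linear in $n$ to $O(\log^2 n)$ for goods~\cite{FG1} and to roughly $n^{2/3}$ for chores~\cite{LWZ}. How much further can they go? We show that the margin cannot be made much smaller than $\log n$.

\subsection{Our results and techniques}

Our main result is the following.

\begin{theorem}\label{thm-main}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$ and every integer $0\le c\le\gamma\log n/\log\log n$,
\begin{enumerate}
\item some instance with $n$ agents and additive costs for chores has no $1$-out-of-$(n-c)$ maximin share allocation;
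\item some instance with $n$ agents and additive values for goods has no $1$-out-of-$(n+c)$ maximin share allocation.
\end{enumerate}
In these instances every agent has a maximin partition with at most seven items per bundle.
\end{theorem}

A standard rounding argument shows that a margin of $O(k\log n)$ suffices when the bundles have at most $k$ items (Theorem~\ref{thm-upper}). So for each fixed $k\ge7$ the optimal margin is determined up to a factor $O(\log\log n)$. For unrestricted goods, Theorem~\ref{thm-main} and~\cite{FG1} place it between $\Omega(\log n/\log\log n)$ and $O(\log^2n)$. The construction also gives lower bounds for relaxations that discard chores or leave some agents unsatisfied (Theorem~\ref{thm-exact}).

The proof turns allocation into a placement problem on a line. Almost every agent must occupy a point, which we call a \emph{site}. She creates one unit of deficit on an interval just before her site, and one unit of surplus just after it. We use $L=\Theta(\log n/\log\log n)$ types of agents, whose intervals have $L$ widely separated lengths. A margin of $c$ agents can pay for a deficit of only $O(c)$ at any point. It is therefore enough to find a point where all $L$ types have a deficit.

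The difficulty is that the allocation could send different types to different parts of the line. We cannot forbid this directly, because every agent needs a partition of \emph{all} items into acceptable bundles. Nor can we simply attach $L$ private items to every bundle, since our encoding would then let each spare agent pay for many units of deficit.

We resolve this by coloring the sites. One group of items forces type $\ell$ to be spread evenly over the sites of color $\ell$. Other groups force each type to have locally constant density within each color, and also within the set of all sites. The frequencies of the colors oscillate slightly. As a result, these conditions are compatible only if a type has nearly the same density in every color. This carries the even spread of all $L$ types over to a single color, on which the deficits add up.

\subsection{Related work}

For chores, the multiplicative ratio was improved from $2$~\cite{ARSW} to $\frac43$~\cite{BK}, $\frac{11}{9}$~\cite{HL} and $\frac{13}{11}$~\cite{HS}. Ezra and Garbuz~\cite{EG} give a lower bound of $\frac{31}{30}$. Feige and Grinberg~\cite{FG3} give a lower bound of $1+\Omega(1/\log n)$ for all large $n$. These lower bounds concern the case $d=n$.

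For ordinal approximation of chores, Hosseini, Searns and Segal-Halevi~\cite{HSS} obtained $d=\lfloor 3n/4\rfloor$, and Garg, Huang and Segal-Halevi~\cite{GHS} obtained $d=\lfloor 9n/11\rfloor$. Lin, Wu and Zhou~\cite{LWZ} reduced the margin to $n^{2/3}$ times a polylogarithmic factor. For goods, Akrami et al.~\cite{AGST} obtained $d=4\lceil n/3\rceil$, and Feige and Grinberg~\cite{FG1} obtained $d=n+O(\log^2n)$.

The closest published lower bounds are for bin packing. Its configuration LP has additive integrality gap $O(\log n)$ by Hoberg and Rothvoss~\cite{HR}. A recent preprint of OpenAI~\cite{OAI} shows that this gap is unbounded, and Doron-Arad~\cite{DA} proves a lower bound of $\Omega(\log^*\mathrm{OPT})$. Our bound is much larger, but it relies on agents having different valuations and does not apply to ordinary bin packing.

We use two ideas from earlier work. Counterexamples for the maximin share commonly use a shared large weight to fix the shapes of bundles, followed by smaller agent-specific perturbations~\cite{KPW,EG}. Accumulating an error along nested scales is familiar from discrepancy theory, in particular from the three permutations of Newman, Neiman and Nikolov~\cite{NNN}. That example limits algorithms which keep the bundles of a given fractional packing~\cite{EPR}, whereas we must handle all acceptable bundles.

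\subsection{Organization}

Section~\ref{sec-pre} gives the definitions. Section~\ref{sec-con} describes the instances and derives the inequalities that an allocation must satisfy. Section~\ref{sec-main} proves Theorem~\ref{thm-main}. Section~\ref{sec-upper} proves the upper bound, and Section~\ref{sec-app} applies the construction to exact maximin shares. Section~\ref{sec-dis} lists open problems.

\section{Preliminary}\label{sec-pre}

There are $n$ agents and a finite set of items. Agent $i$ has a nonnegative additive function $v_i$, which is a cost for chores and a value for goods. An allocation is a partition $(A_1,\dots,A_n)$ of the items. The $1$-out-of-$d$ maximin share of agent $i$ is
\[
\MMS_i^d=\min_{(X_1,\dots,X_d)}\max_j v_i(X_j)\ \text{ for chores},\qquad
\MMS_i^d=\max_{(X_1,\dots,X_d)}\min_j v_i(X_j)\ \text{ for goods},
\]
where $(X_1,\dots,X_d)$ ranges over partitions of the items. A partition attaining this value is a \emph{maximin partition} of agent $i$. The usual maximin share is $\MMS_i^n$.

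\begin{definition}[Ordinal maximin share allocation]
An allocation is a $1$-out-of-$d$ maximin share allocation if every agent $i$ has $v_i(A_i)\le\MMS_i^d$ in the case of chores, or $v_i(A_i)\ge\MMS_i^d$ in the case of goods.
\end{definition}

The construction depends on a sufficiently large integer $L$. Put
\[
q=L+1,\qquad \varepsilon=q^{-4},\qquad H=q^{\kappa},
\]
where $\kappa$ is a sufficiently large absolute integer constant. We write $\tO(x)$ for a quantity of absolute value at most $L^Cx$, where $C$ is an absolute constant that \emph{does not depend on $\kappa$}. Thus, by the choice of $\kappa$, each factor $\tO(1)$ below is smaller than $H^{1/10}$. For $1\le\ell\le L$ define
\[
u_\ell=H^{22(L-\ell)+1},\qquad N=H^{10}u_1^2,\qquad B=H^6u_1,\qquad n_\ell=N/u_\ell .
\]
Note that $\log N=\Theta(L\log L)$ and $\sum_\ell n_\ell\le N$. There will be $n_\ell$ agents of type $\ell$, and all other agents will have type $0$. The number $u_\ell$ should be thought of as the average distance between agents of type $\ell$ on the line $[0,N]$.

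\section{The construction}\label{sec-con}

\subsection{Sites and tracks}

For each \emph{color} $p\in\{0,\dots,L\}$ and each real $t\ge0$, let
\begin{equation}\label{eq-density}
\rho_p(t)=1+\varepsilon\cdot\Bigl|\Bigl\{\ell\in\{1,\dots,L\}:\Bigl\lfloor \frac{t}{H^7u_\ell}\Bigr\rfloor\equiv p \pmod q\Bigr\}\Bigr|,
\qquad R_p(t)=\int_0^t\rho_p .
\end{equation}
Then $1\le\rho_p\le1+L^{-3}$, and $\sum_p\rho_p=q+\varepsilon L$ is constant. Place a \emph{site} of color $p$ at every $t\in(0,N]$ for which $R_p(t)$ is an integer. Order all sites by position, breaking ties by color.

A \emph{track} $T$ is a named set of sites. It comes with a coordinate function $R_T$ and a number $\Phi_T$, as follows.
\begin{center}
\begin{tabular}{llll}
track $T$ & sites & $R_T$ & $\Phi_T$\\ \hline
$G$ & all & $\sum_pR_p$ & $H^6$\\
$P_0$ & color $0$ & $R_0$ & $H^4$\\
$Z$ & color $0$ & $R_0$ & $H^{-1}$\\
$P_p$, $1\le p\le L$ & color $p$ & $R_p$ & $H^6$\\
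$Q_p$, $1\le p\le L$ & color $p$ & $R_p$ & $H^6$
\end{tabular}
\end{center}
The five rows are the five \emph{kinds} of tracks. Every site lies on exactly three tracks.

Let $N_T$ be the number of sites on $T$, and give them the \emph{ranks} $1,\dots,N_T$ in order. A site at position $x$ has rank $R_T(x)$ if $T\ne G$. Its rank on $G$ differs from $R_G(x)$ by at most $q$.

The \emph{lag} of type $\ell\ge1$ on track $T$ is the integer $D_{T,\ell}=\Phi_Tu_\ell$, except that $D_{Q_p,\ell}=0$ for $p\ne\ell$. So $Q_\ell$ is private to type $\ell$. All lags of type $0$ are zero. Every lag is at most $B$.

\subsection{Items and valuations}

Each item has a \emph{code}. This is an integer vector in a space with basis vectors $\mathbf e$ and $\mathbf a_T^+,\mathbf a_T^-,\mathbf z_T$ for all tracks $T$. The items are as follows.
\begin{itemize}
\item Each site has one \emph{head}, with code $\mathbf e-\sum_T(\mathbf a_T^++\mathbf a_T^-)$. The sum is over the three tracks of the site.
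\item For each track $T$ and each sign $\pm$, there are \emph{tails} $T^\pm(i)$ for $1-B\le i\le N_T+B$, with code $\mathbf a_T^\pm$. We call $i$ the index of the tail.
\item For each track $T$ and each sign $\pm$, there are $2B$ \emph{flags}, with code $\mathbf z_T-\mathbf a_T^\pm$.
\item Each track $T$ has $2B$ \emph{lower buffers} and $2B$ \emph{upper buffers}, with code $\mathbf e-\mathbf z_T$.
\item There is an arbitrary number of \emph{fillers}, with code $\mathbf e$.
\end{itemize}
Let $d$ be the total number of heads, buffers and fillers.

A set of items is \emph{regular} if its codes sum to $\mathbf e$. The coordinate $\mathbf e$ shows that a regular set has exactly one head, buffer or filler. The coordinates $\mathbf z_T$ then determine its number of flags, and the remaining coordinates determine its tails up to their indices. So a regular set has one of three shapes:
\begin{enumerate}
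\item a head, with one tail of each sign from each of its three tracks;
\item a buffer, with one tail and one flag that belong to its track and have the same sign;
\item a single filler.
\end{enumerate}

Each type $\ell\in\{0,\dots,L\}$ has a partition $\Pi_\ell$ of the items into $d$ regular bundles. If a site has rank $r$ on track $T$, its head is bundled with
\[
T^+(r+D_{T,\ell})\quad\text{and}\quad T^-(r-D_{T,\ell}).
\]
This leaves $(B+D_{T,\ell})+(B-D_{T,\ell})=2B$ tails at the lower end of $T$, and $2B$ tails at its upper end. Bundle them with the lower and upper buffers respectively. Exactly $2B$ of these tails have each sign, so the flags complete these bundles. Each filler forms its own bundle.

We now define four integer weights on the items. The first three are linear functions of the code, and are the same for all types.
\begin{itemize}
\item The weight $w_0$ sends $\mathbf a_T^\pm$ to $1$, $\mathbf z_T$ to $2$ and $\mathbf e$ to $7$. Heads, tails and flags then have weight $1$, buffers have weight $5$, and fillers have weight $7$.
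\item The weight $w_1$ first identifies all tracks of the same kind, which leaves $16$ basis vectors. It then applies a linear function with coefficients $O(1)$ that is nonzero on every nonzero integer vector of $1$-norm at most $50$.
\item The weight $w_2$ has coefficients $\tO(1)$ and is nonzero on every nonzero integer vector of $1$-norm at most $50$ in the full space.
\end{itemize}
Such functions exist. In dimension $m$, choose positive integer coefficients one at a time; each has to avoid at most $(2m+1)^{50}$ values. The bound $50$ covers the difference between $\mathbf e$ and the total code of any set of at most seven items.

The fourth weight $w_3^\ell$ depends on the type. Give each bundle of $\Pi_\ell$ other than a filler a \emph{stamp}. The stamp is the rank on $G$ for the bundle of a site, $0$ for a lower buffer, and $N_G+1$ for an upper buffer. In a bundle with stamp $\theta$, a tail has weight $7^\theta$, a head has weight $-6\cdot7^\theta$, and a buffer has weight $-7^\theta$. Flags and fillers have weight zero. Every bundle of $\Pi_\ell$ then has total $w_3^\ell$-weight zero.

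The valuation of type $\ell$ and the target $\mu$ are
\[
v^\ell=w_0\pm(\delta w_1+\delta^2w_2+\delta^3w_3^\ell),\qquad
\mu=7\pm(\delta w_1(\mathbf e)+\delta^2w_2(\mathbf e)),
\]
with the plus sign for chores and the minus sign for goods. Choose $\delta>0$ so small that every item has value at least $\mu/8>0$, and that the comparison of any set with $\mu$ is decided by the first weight in which they differ. All $d$ bundles of $\Pi_\ell$ have value exactly $\mu$. Hence $\Pi_\ell$ is a maximin partition, and $\MMS_i^d=\mu$ for every agent.

The next definition lets us treat chores and goods together.

\begin{definition}[$c$-packing]
A set $X$ is \emph{admissible for type $\ell$} if $w_0(X)=7$ and $(w_1(X),w_2(X),w_3^\ell(X))$ is lexicographically at most $(w_1(\mathbf e),w_2(\mathbf e),0)$. A \emph{$c$-packing} is a family of disjoint sets, each labelled with a type for which it is admissible, such that at most $c$ items are uncovered and each type $\ell\ge1$ labels between $n_\ell-c$ and $n_\ell$ sets.
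\end{definition}

A set with $w_0(X)=7$ is admissible for type $\ell$ exactly when it meets the share $\mu$ of that type, both for chores and for goods.

\subsection{What a packing must satisfy}

Fix a $c$-packing with $1\le c\le L$. We first show that almost all of its sets are regular. It is important that the bound for track $Z$ loses no factor of $L$.

\begin{lemma}\label{lem-regular}
The packing has $\tO(1)$ irregular sets. Only $O(c)$ of them contain a tail of $Z$.
\end{lemma}
\begin{proof}
The total code of all items is $d\,\mathbf e$. By considering $w_0$, the packing has between $d-c$ and $d$ sets. The numbers $w_1(\mathbf e)-w_1(X)$ are nonnegative integers, and their sum over the packing is $O(c)$. So all but $O(c)$ sets have $w_1(X)=w_1(\mathbf e)$.

These remaining sets cover all but $O(c)$ items. On them the numbers $w_2(\mathbf e)-w_2(X)$ are nonnegative integers with sum $\tO(c)$. So all but $\tO(1)$ sets have $w_2(X)=w_2(\mathbf e)$, and such sets are regular.

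Finally, suppose that $w_1(X)=w_1(\mathbf e)$. Then $X$ has one of the three regular shapes once tracks of the same kind are identified. If $X$ contains a tail of $Z$, it therefore involves only the kinds $G$, $P_0$ and $Z$. Each of these kinds consists of a single track, so $X$ is regular.
\end{proof}

Say that type $\ell$ \emph{holds} a site if the head of the site lies in a regular set labelled $\ell$. For $\ell\ge1$ and real $\tau$, define
\begin{align*}
W_{T,\ell}(\tau)&=\bigl|\{\text{sites $x$ of $T$ held by type $\ell$}:\ \tau<R_T(x)\le\tau+D_{T,\ell}\}\bigr|,\\
E_{T,\ell}(\tau)&=W_{T,\ell}(\tau-D_{T,\ell})-W_{T,\ell}(\tau).
\end{align*}
A held site contributes $-1$ to $E_{T,\ell}$ on an interval just before it, and $+1$ on an interval just after it. These are the deficit and the surplus from the introduction.

\begin{lemma}\label{lem-flux}
For each track $T$ there are numbers $K_T$ and $s_T\ge0$, with $s_T=\tO(1)$ and $s_Z=O(c)$, such that for all $\tau\in[2B,R_T(N)-2B]$,
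\begin{equation}\label{eq-flux}
\sum_{\ell=1}^LW_{T,\ell}(\tau-D_{T,\ell})\ge K_T-s_T,\qquad
\sum_{\ell=1}^LW_{T,\ell}(\tau)\le K_T+s_T .
\end{equation}
In particular,
\begin{equation}\label{eq-deficit}
\sum_{\ell=1}^LE_{T,\ell}(\tau)\ge-2s_T .
\end{equation}
\end{lemma}
\begin{proof}
A regular set labelled $\ell$ has $w_3^\ell\le0$. So none of its tails has a larger stamp, in $\Pi_\ell$, than its head or buffer. If it contains the head of a site of rank $r$ on $T$, then its $T^+$ tail has index at most $r+D_{T,\ell}$ and its $T^-$ tail has index at most $r-D_{T,\ell}$. If it contains a lower buffer, its tail has index at most $B$.

Let $s$ be the number of tails of $T$ outside the regular sets of the packing. Let $k^\pm$ be the number of regular sets that contain an upper buffer and a $T^\pm$ tail. Then $k^++k^-\le2B$.

For the moment, define $W$ using ranks in place of $R_T$, and let $\tau$ be an integer. There are $N_T+B-\tau$ tails of each sign with index greater than $\tau$. Counting the places where they can lie gives
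\begin{align*}
N_T+B-\tau&\le s+k^++(N_T-\tau)+\sum_\ell W_{T,\ell}(\tau-D_{T,\ell}),\\
N_T+B-\tau&\le s+k^-+(N_T-\tau)-\sum_\ell W_{T,\ell}(\tau).
\end{align*}
These imply \eqref{eq-flux} with $K_T=B-k^+$ and $s_T=s$. Ranks and lags are integers, so the inequalities extend to real $\tau$.

For $T\ne G$, ranks coincide with the values of $R_T$. For $T=G$, passing from ranks to $R_G$ changes each $W_{G,\ell}$ by $O(q)$, which we absorb into $s_G$. Lemma~\ref{lem-regular} gives the bounds on $s_T$.
\end{proof}

\section{Main result}\label{sec-main}

We keep the $c$-packing fixed and prove that $c=\Omega(L)$. By \eqref{eq-deficit}, it is enough to find a point at which $E_{Z,\ell}\le-1$ for every $\ell$.

Here is the high level idea. We choose nested intervals $I_0\supseteq I_1\supseteq\dots\supseteq I_L$, where $I_\ell$ lies just before a site of color $0$ held by type $\ell$. The tracks $G$, $P_p$ and $Q_\ell$ force such sites to exist inside $I_{\ell-1}$, provided that the earlier types have not left a large surplus there. We measure this surplus by a potential. The proof has three parts. We first bound the average of the potential, then show that a small potential forces type $\ell$ to be present, and finally choose $I_\ell$ so that the potential stays small.

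\subsection{The potential}

Let $I_0=[H^8u_1,N-H^8u_1)$. We only use points within distance $2B$ of $I_0$, where Lemma~\ref{lem-flux} applies. We have $\int W_{T,\ell}\le n_\ell D_{T,\ell}\le N\Phi_T$. Averaging the first inequality of \eqref{eq-flux} therefore gives $K_T\le s_T+2L\Phi_T$. The second inequality then gives
\begin{equation}\label{eq-W}
W_{T,\ell}=\tO(\Phi_T)\qquad\text{for all }T\ne Z .
\end{equation}

Call $G,P_0,\dots,P_L$ the \emph{main tracks}. On a main track the integral of $E_{T,\ell}$ telescopes. Writing $D=D_{T,\ell}$, we get
\begin{equation}\label{eq-tele}
\int_a^bE_{T,\ell}=\int_{a-D}^aW_{T,\ell}-\int_{b-D}^bW_{T,\ell}=\tO(H^{12}u_\ell).
\end{equation}

Let $x$ be a site held by type $\ell$, and let $T$ be a main track through $x$. The three points $t$ with $R_T(t)-R_T(x)\in\{-D_{T,\ell},0,D_{T,\ell}\}$ are \emph{breakpoints of type $\ell$}. We count breakpoints with multiplicity. At these three points, $x$ contributes jumps $-1,+2,-1$ to the right-continuous step function $E_{T,\ell}(R_T(t))$.

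By \eqref{eq-W} for $G$, an interval of length $y$ contains $\tO(H^6+y/u_j)$ sites held by type $j$. A breakpoint of type $j$ lies within distance $H^6u_j$ of its site. Hence
\begin{equation}\label{eq-break}
\begin{gathered}
\text{a subinterval of $I_0$ of length $y\ge H^6u_\ell$ contains}\\
\text{$\tO(y/u_\ell)$ breakpoints of types $1,\dots,\ell$.}
\end{gathered}
\end{equation}

For a main track $T$ and $0\le\ell\le L$, define
\[
S_{T,\ell}(t)=2s_T+1+\sum_{j=1}^{\ell}E_{T,j}(R_T(t)),\qquad
\Psi_\ell(t)=|S_{P_0,\ell}(t)|+H^{-4}\sum_{\text{main }T\ne P_0}|S_{T,\ell}(t)| .
\]
The function $\Psi_0$ is a constant of size $\tO(1)$. Put $h_\ell=u_\ell/H^8$, so that $h_{\ell-1}=H^{14}u_\ell$ for $\ell\ge2$. We write $\avg_J$ for the ordinary average over an interval $J$.

\begin{lemma}\label{lem-average}
Let $1\le\ell\le L$, and let $J\subseteq I_0$ be an interval.
\begin{enumerate}
\item[(a)] If $|J|\ge h_\ell$ and $S_{T,\ell}$ is constant on $J$, then this constant is nonnegative.
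\item[(b)] If $|J|\ge H^{14}u_\ell$ and $J$ contains no breakpoint of a type less than $\ell$, then $\Psi_{\ell-1}$ has a constant value $\psi$ on $J$, and $\avg_J\Psi_\ell\le(1+L^{-3})\psi+1$.
\item[(c)] $\avg_{I_0}\Psi_\ell=\tO(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a \emph{$T$-average} we mean an average with respect to the measure $dR_T(t)$. The ordinary average of a nonnegative function is at most $1+L^{-3}$ times its $T$-average.

For (a), take the $T$-average of \eqref{eq-deficit} over $J$. By \eqref{eq-tele}, the types $j>\ell$ contribute at most $\sum_{j>\ell}\tO(H^{12}u_j/h_\ell)=\tO(H^{-2})\le1$. So $S_{T,\ell}\ge0$ on $J$.

Next let $|J|\ge H^6u_\ell$, and cut $J$ at the breakpoints of types $1,\dots,\ell$. By (a), $S_{T,\ell}$ can be negative only on pieces shorter than $h_\ell$. By \eqref{eq-break}, these pieces form an $\tO(H^{-8})$ fraction of $J$. By \eqref{eq-W}, $|S_{T,\ell}|=\tO(H^6)$. Hence the $T$-averages of $|S_{T,\ell}|$ and $S_{T,\ell}$ over $J$ differ by $\tO(H^{-2})$.

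In case (b), \eqref{eq-tele} shows that the $T$-average of $S_{T,\ell}$ equals the constant value of $S_{T,\ell-1}$ up to $\tO(H^{-2})$. In case (c) we have $|I_0|\ge H^{14}u_1$, so it equals $2s_T+1$ up to $\tO(H^{-2})$. Passing to ordinary averages and summing over the main tracks proves both statements.
\end{proof}

\subsection{Every type is present on color $0$}

An \emph{$\ell$-block} is an interval $[\,iqH^7u_\ell,(i+1)qH^7u_\ell)\subseteq I_0$ with $i$ an integer. Since $q$ divides $H$, the $\ell$-blocks partition $I_0$. For an $\ell$-block $Y$ let
\[
\sigma(Y)=1+\avg_Y(\Psi_{\ell-1}+\Psi_\ell).
\]

\begin{lemma}\label{lem-present}
Let $Y$ be an $\ell$-block with $\sigma(Y)\le\sqrt H$. Then every interval $(t,t+3H^4u_\ell]\subseteq Y$ contains a site of color $0$ held by type $\ell$.
\end{lemma}
\begin{proof}
Write $u=u_\ell$. In this proof, ``held'' means held by type $\ell$. In the first two steps $Y$ is an arbitrary $\ell$-block, and $\sigma=\sigma(Y)$.

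\medskip
\noindent\textbf{Step 1: the density on each track is nearly constant.}
Let $T$ be a main track and $D=D_{T,\ell}$. Consider a progression $\tau_0,\tau_1,\dots$ with difference $D$ that runs through $R_T(Y)$. By averaging over its offset, we can choose it so that
\[
\sum_i|E_{T,\ell}(\tau_i)|\le\frac1D\int_{R_T(Y)}|E_{T,\ell}| .
\]
We have $|E_{T,\ell}(R_T(t))|\le|S_{T,\ell-1}(t)|+|S_{T,\ell}(t)|$. For $T=P_0$, the progression has $\tO(H^3)$ terms and the right side is $\tO(\sigma H^3)$. For the other main tracks, it has $\tO(H)$ terms and the right side is $\tO(\sigma H^5)$.

Put $\alpha_T=W_{T,\ell}(\tau_0)/\Phi_T$. Since $W_{T,\ell}(\tau_{i-1})-W_{T,\ell}(\tau_i)=E_{T,\ell}(\tau_i)$, for every $i$ we obtain
\begin{equation}\label{eq-prog}
W_{T,\ell}(\tau_i)=\alpha_T\Phi_T+
\begin{cases}\tO(\sigma H^3)&\text{if }T=P_0,\\ \tO(\sigma H^5)&\text{otherwise.}\end{cases}
\end{equation}
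Let $J\subseteq Y$ be an interval. Add \eqref{eq-prog} over the windows $(\tau_i,\tau_i+D]$ contained in $R_T(J)$, and bound the two end pieces by \eqref{eq-W}. In both cases the result is
\begin{equation}\label{eq-count}
|\{\text{held sites of $T$ in $J$}\}|=\alpha_T\,|R_T(J)|/u+\tO(\sigma H^6).
\end{equation}

On the private track $Q_\ell$, only type $\ell$ has a nonzero lag. So \eqref{eq-flux} says that $W_{Q_\ell,\ell}=K_{Q_\ell}+\tO(1)$ everywhere. Therefore \eqref{eq-count} also holds for $Q_\ell$, with the coefficient $\beta=K_{Q_\ell}/H^6$, which does not depend on the block. The tracks $Q_\ell$ and $P_\ell$ have the same sites and the same coordinate function. Taking $J=Y$ gives $\alpha_{P_\ell}=\beta+\tO(\sigma/H)$.

\medskip
\noindent\textbf{Step 2: all colors have nearly the same density.}
Split $Y$ into consecutive intervals $J_0,\dots,J_L$ of length $H^7u$, and look at the contribution of each index $j$ to \eqref{eq-density}.
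\begin{itemize}
\item For $j<\ell$, the contribution is constant on $Y$.
\item For $j>\ell$, it is periodic, with a period that divides $H^7u$.
\item For $j=\ell$, it adds $\varepsilon$ to color $a$ on $J_a$, and nothing to the other colors.
\end{itemize}
Hence
\[
|R_p(J_a)|=H^7u\,\bigl(\bar\rho_p+\varepsilon\cdot\mathbf 1[p=a]\bigr),
\]
where $\bar\rho_p$ does not depend on $a$. Count the held sites in $J_a$ by \eqref{eq-count}, once color by color and once on $G$. After division by $H^7$, this gives
\[
\sum_{p=0}^L\alpha_{P_p}\bar\rho_p+\varepsilon\,\alpha_{P_a}=(q+\varepsilon L)\,\alpha_G+\tO(\sigma/H).
\]
Subtract the same equation for $a=\ell$. As $1/\varepsilon=\tO(1)$, we conclude that
\begin{equation}\label{eq-same}
\alpha_{P_a}=\beta+\tO(\sigma/H)\qquad\text{for every color }a .
\end{equation}

\medskip
\noindent\textbf{Step 3: the common density is large.}
By \eqref{eq-count} and \eqref{eq-same}, the number of held sites in a block $Y$ is
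\[
\bigl((q+\varepsilon L)\beta+\tO(\sigma(Y)/H)\bigr)\,|Y|/u .
\]
By Lemma~\ref{lem-average}(c), the mean of $\sigma(Y)$ over all $\ell$-blocks is $\tO(1)$. So the number of held sites in $I_0$ is $\bigl((q+\varepsilon L)\beta+\tO(1/H)\bigr)|I_0|/u$.

On the other hand, at least $n_\ell-c$ sets are labelled $\ell$. The number of them that are irregular, contain a buffer, or contain the head of a site outside $I_0$ is $\tO(H^8u_1)=\tO(H^{-2})\,n_\ell$. \emph{Assume for now that the instance has no fillers}; we remove this assumption in Lemma~\ref{lem-padding}. Then at least $(1-\tO(H^{-2}))N/u$ sites in $I_0$ are held. It follows that $\beta\ge1/(2q)$.

\medskip
Now let $\sigma(Y)\le\sqrt H$. By \eqref{eq-same}, $\alpha_{P_0}\ge1/(3q)$. By \eqref{eq-prog}, each window of the progression for $P_0$ contains at least $H^4/(3q)-\tO(H^{7/2})>0$ held sites. The image of $(t,t+3H^4u]$ under $R_0$ contains such a window.
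\end{proof}

\subsection{Nesting the deficits}

\begin{lemma}\label{lem-nested}
If the instance has no fillers, then $c=\Omega(L)$.
\end{lemma}
\begin{proof}
We construct intervals $I_0\supseteq I_1\supseteq\dots\supseteq I_L$ such that, for each $\ell\ge1$,
\begin{enumerate}
\item[(i)] $|I_\ell|\ge h_\ell$, and $I_\ell$ contains no breakpoint of types $1,\dots,\ell$;
\item[(ii)] $E_{Z,\ell}(R_0(t))\le-1$ for all $t\in I_\ell$;
\item[(iii)] the constant value $\psi_\ell$ of $\Psi_\ell$ on $I_\ell$ satisfies $\psi_\ell\le(1+O(L^{-2}))\psi_{\ell-1}+\tO(1)$.
\end{enumerate}
The constants in (iii) do not depend on $\ell$, and $\psi_0=\Psi_0=\tO(1)$. So (iii) implies $\psi_\ell=\tO(1)\le H^{1/4}$ throughout.

Suppose that $I=I_{\ell-1}$ has been constructed, and write $u=u_\ell$. Then $|I|\ge H^{14}u$. By Lemma~\ref{lem-average}(b),
\[
\avg_I\Psi_\ell\le(1+L^{-3})\psi_{\ell-1}+1=O(H^{1/4}).
\]
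Call a point $t\in I$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item The interval $[t,t+3H^4u]$ lies in an $\ell$-block $Y\subseteq I$ with $\sigma(Y)\le\sqrt H$.
\item The interval $(t,t+2u/H]$ contains no site held by type $\ell$.
\end{itemize}
By Markov's inequality, the blocks inside $I$ with $\sigma(Y)>\sqrt H$ cover an $O(H^{-1/4})$ fraction of $I$. Blocks that lie only partly in $I$, and points near the right end of a block, account for a fraction $\tO(H^{-3})$. By \eqref{eq-break}, the second condition fails on a fraction $\tO(1/H)$. So all but an $L^{-2}$ fraction of $I$ is good.

Let $V(t)$ be the number of breakpoints of type $\ell$ in $(t,t+3H^4u]\cap I$. By \eqref{eq-break}, $\avg_IV=\tO(H^4)$. Both $\Psi_\ell$ and $V$ are nonnegative, so some good point $t$ satisfies
\begin{equation}\label{eq-choice}
\Psi_\ell(t)+2H^{-4}V(t)\le(1+O(L^{-2}))\psi_{\ell-1}+\tO(1).
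\end{equation}

Let $x$ be the first site of color $0$ after $t$ that is held by type $\ell$. By goodness and Lemma~\ref{lem-present},
\[
t+2u/H<x\le t+3H^4u .
\]
Recall that $D_{Z,\ell}=u/H$, and let
\[
J=\{t':R_0(x)-u/H<R_0(t')<R_0(x)\}\subseteq(t,x).
\]
Take $t'\in J$ and $\tau=R_0(t')$. The window $(\tau,\tau+u/H]$ contains $R_0(x)$. The window $(\tau-u/H,\tau]$ lies strictly between $R_0(t)$ and $R_0(x)$, so it contains no site of color $0$ held by type $\ell$. Therefore $E_{Z,\ell}(\tau)\le-1$.

The interval $J$ has length at least $u/(2H)$. By \eqref{eq-break}, it contains $\tO(H^6)$ breakpoints of type $\ell$. So it has a subinterval $I_\ell$ of length $h_\ell=u/H^8$ with no such breakpoint. This gives (i) and (ii).

For (iii), we compare $I_\ell$ with the point $t$. The function $S_{P_0,\ell}$ does not increase on $[t,x)$. Indeed, earlier types have no breakpoints there, and $E_{P_0,\ell}$ jumps upward only at sites of color $0$ held by type $\ell$. By Lemma~\ref{lem-average}(a), the value of $S_{P_0,\ell}$ on $I_\ell$ is nonnegative. So its absolute value there is at most $|S_{P_0,\ell}(t)|$. The functions $S_{T,\ell}$ of the other main tracks change by at most $2V(t)$ in total between $t$ and $I_\ell$. Thus $\psi_\ell\le\Psi_\ell(t)+2H^{-4}V(t)$, and \eqref{eq-choice} gives (iii).

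At a point $t\in I_L$ we have $\sum_\ell E_{Z,\ell}(R_0(t))\le-L$. By \eqref{eq-deficit}, $L\le2s_Z=O(c)$.
\end{proof}

Lemma~\ref{lem-nested} already gives the lower bound for infinitely many $n$. To reach every large $n$ we cannot add many fillers, since the agents of type $\ell$ could take them instead of sites. We lengthen the line instead, and use fillers only for the remainder.

\begin{lemma}\label{lem-padding}
There is a constant $\gamma_0>0$ with the following property. For every sufficiently large $d$, the construction can be carried out with exactly $d$ bundles, with $L=\Theta(\log d/\log\log d)$ and $\sum_{\ell\ge1}n_\ell\le d/2$, so that there is no $c$-packing with $c\le\gamma_0L$.
\end{lemma}
\begin{proof}
The arguments above use only two facts about $N$: it is a multiple of $H^8u_1$, and it is at least $H^{10}u_1^2$. So they apply to every such $N$, with $n_\ell=N/u_\ell$. The absence of fillers was used only in Step 3 of Lemma~\ref{lem-present}. That step discards $\tO(H^8u_1)$ sets, so it is unchanged if there are $\tO(H^8u_1)$ fillers.

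Let $d(L,N)$ be the number of heads and buffers. Choose the largest $L$ with $d(L,H^{10}u_1^2)\le d$. Then $L=\Theta(\log d/\log\log d)$. Next choose the largest multiple $N$ of $H^8u_1$ with $d(L,N)\le d$. Increasing $N$ by $H^8u_1$ adds $\tO(H^8u_1)$ heads, so $\tO(H^8u_1)$ fillers bring the total to exactly $d$. Finally, $\sum_{\ell\ge1} n_\ell\le2N/H\le d/2$. The proof of Lemma~\ref{lem-nested} now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lem-padding} with $d=n-c$ for chores and $d=n+c$ for goods. Take $n_\ell$ agents of each type $\ell\ge1$, and let the remaining agents have type $0$. Every agent has $\MMS_i^d=\mu$, and the bundles of her maximin partition have at most seven items. Suppose that a $1$-out-of-$d$ maximin share allocation exists.

For chores, every bundle has $w_0\le7$, and the total $w_0$-weight is $7n-7c$. So at most $7c$ bundles have $w_0<7$, and they contain at most $42c$ items.

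For goods, every bundle has $w_0\ge7$, and the total $w_0$-weight is $7n+7c$. So at most $7c$ bundles have $w_0>7$, and they contain at most $56c$ items.

In both cases the bundles with $w_0=7$, labelled by the types of their owners, form a $(56c+1)$-packing. If $\gamma$ is small enough, this contradicts Lemma~\ref{lem-padding}.
\end{proof}

\section{A nearly matching upper bound}\label{sec-upper}

The next theorem shows that Theorem~\ref{thm-main} is close to best possible for bundles of bounded size. Its proof is the grouping and iterated rounding method of Karmarkar and Karp~\cite{KK}, and we include it for completeness.

\begin{theorem}\label{thm-upper}
Let $n\ge2$ and $\Delta=\lceil18k\log_2n\rceil$. Let $d\le n-\Delta$ for chores, or $d\ge n+\Delta$ for goods. If every agent has a maximin partition into $d$ bundles of at most $k$ items each, then a $1$-out-of-$d$ maximin share allocation exists.
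\end{theorem}
\begin{proof}
We use the reduction of Bouveret and Lema\^{\i}tre~\cite{BL}; see~\cite{HL} for chores. Sort the item values of each agent in nonincreasing order. Any allocation of the sorted instance can be converted to an allocation of the original instance in which no agent is worse off. So we may assume that $v_i(1)\ge v_i(2)\ge\cdots$ for every agent $i$.

Suppose that $r\le n$ agents each have a distribution over bundles of size at most $k$. The \emph{mass} of an item is its expected number of occurrences. We claim that each agent can choose a bundle from her support so that the mass of every prefix $\{1,\dots,j\}$ changes by at most $\Delta$.

If $r\ge3$, cut the item list greedily into maximal intervals of mass at most $16k$, where a heavier item forms an interval by itself. Any two consecutive intervals have total mass above $16k$. So there are at most $r/8+1\le r/2$ intervals. Consider the polytope of distributions, on the current supports, that preserve the mass of each interval, and move to a vertex. At most $r+r/2$ variables are positive there, so at most $r/2$ agents remain fractional. The mass of every prefix changes by at most $16k$. Fix the integral agents and repeat with the others. When at most two agents remain, choose their bundles arbitrarily. The total change is at most $16k\log_2n+2k\le\Delta$, which proves the claim.

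Call each occurrence of an item in a chosen bundle a \emph{slot}, and sort the slots by item number.

For chores, apply the claim to $d$ of the agents, each with the uniform distribution on her maximin partition. Then at least $j-\Delta$ slots have number at most $j$. Give chores $1,\dots,\Delta$ to $\Delta$ other agents, one each; a single chore never exceeds an agent's share. Put each chore $j>\Delta$ in the $(j-\Delta)$-th slot. That slot has number at most $j$, so no bundle becomes more costly.

For goods, each agent has $n$ bundles in her maximin partition that avoid goods $1,\dots,\Delta$. Apply the claim to the uniform distributions on these bundles. Then, for every $j$, at most $j$ slots have number at most $j$. Put good $j$ in the $j$-th slot. That slot has number at least $j$, so no bundle loses value. Allocate the remaining goods arbitrarily.
\end{proof}

\section{Application to exact maximin shares}\label{sec-app}

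Several recent relaxations keep the usual share $\MMS_i^n$ and allow a few exceptions. One may discard some chores~\cite{MW,LWZ}, or let a single agent exceed her share~\cite{QWZZ,LWZ}. Our instances show that neither can be done at constant cost.

\begin{theorem}\label{thm-exact}
For all sufficiently large $n$ there are additive instances with $n$ agents such that the following statements hold.
\begin{enumerate}
\item For chores, if every agent receives cost at most her maximin share, then $\Omega(\log n/\log\log n)$ chores are left unallocated.
\item For chores, if all chores are allocated and $n-1$ agents receive cost at most their maximin shares, then the last agent receives $\Omega(\log n/\log\log n)$ times her maximin share.
\item For goods, every allocation gives $\Omega(\log n/\log\log n)$ agents less than their maximin shares.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem-padding} with $d=n$, and assign types as before.

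Suppose that $c$ chores are unallocated and all agents meet their shares. The allocated $w_0$-weight is at least $7n-7c$, so all but $7c$ bundles have $w_0=7$. These bundles form an $O(c+1)$-packing, which proves the first statement. For the second statement, treat the chores of the last agent as unallocated, and recall that each of them costs at least $\mu/8$.

For goods, suppose that exactly $c$ agents miss their shares. The other $n-c$ bundles have $w_0\ge7$. Their total excess over $7$, plus the weight of the goods outside them, equals $7c$. So those with $w_0=7$ form an $O(c+1)$-packing, which proves the third statement.
\end{proof}

\section{Discussion}\label{sec-dis}

For bundles of bounded size, the optimal margin lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. We lose the factor $\log\log n$ because consecutive scales differ by a power of $L$. Removing it by this method would require scales that differ by a constant factor. For bundles of unrestricted size we prove no new upper bound.

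Our instances use about $\log n/\log\log n$ different valuations, and each contributes one unit of deficit. The argument therefore does not improve the lower bound for ordinary bin packing. The valuations also need polynomially many bits, and it would be interesting to obtain the same bound with polynomially bounded integers.

Finally, all valuations in our instances are tiny perturbations of one another. The instances thus say nothing new about the best multiplicative ratio for chores, which remains open.

\begin{thebibliography}{99}
\small

\bibitem{AGST} H.~Akrami, J.~Garg, E.~Sharma, and S.~Taki. Improving approximation guarantees for maximin share. In \emph{EC}, 2024.

\bibitem{ARSW} H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh. Algorithms for max-min share fair allocation of indivisible chores. In \emph{AAAI}, 2017.

\bibitem{BK} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 2020.

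\bibitem{BL} S.~Bouveret and M.~Lema\^{\i}tre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 2016.

\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

\bibitem{DA} I.~Doron-Arad. Additive $\Omega(\log^*\mathrm{OPT})$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.

\bibitem{EPR} F.~Eisenbrand, D.~P\'alv\"olgyi, and T.~Rothvoss. Bin packing via discrepancy of permutations. arXiv:1007.2170, 2010.

\bibitem{EG} T.~Ezra and T.~Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.

\bibitem{FG1} U.~Feige and V.~Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026.

\bibitem{FG2} U.~Feige and V.~Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.

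\bibitem{FG3} U.~Feige and V.~Grinberg. Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238, 2026.

\bibitem{GHS} J.~Garg, X.~Huang, and E.~Segal-Halevi. Improved maximin share approximations for chores by bin packing. In \emph{AAAI}, 2025.

\bibitem{HR} R.~Hoberg and T.~Rothvoss. A logarithmic additive integrality gap for bin packing. In \emph{SODA}, 2017.

\bibitem{HSS} H.~Hosseini, A.~Searns, and E.~Segal-Halevi. Ordinal maximin share approximation for chores. In \emph{AAMAS}, 2022.

\bibitem{HL} X.~Huang and P.~Lu. An algorithmic framework for approximating maximin share allocation of chores. In \emph{EC}, 2021. arXiv:1907.04505.

\bibitem{HS} X.~Huang and E.~Segal-Halevi. A reduction from chores allocation to job scheduling. In \emph{EC}, 2023.

\bibitem{KK} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{FOCS}, 1982.

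\bibitem{KPW} D.~Kurokawa, A.~D. Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 2018.

\bibitem{LLTWZ} Z.~Lin, S.~Liu, B.~Tao, X.~Wu, and Y.~Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.

\bibitem{LWZ} Z.~Lin, X.~Wu, and S.~Zhou. Best-of-many-worlds MMS allocation for chores with sublinear disposals. arXiv:2611.04884, 2026.

\bibitem{MW} S.~Ma and X.~Wu. MMS allocation for chores with item disposals. arXiv:2610.25320, 2026.

\bibitem{NNN} A.~Newman, O.~Neiman, and A.~Nikolov. Beck's three permutations conjecture: A counterexample and some consequences. In \emph{FOCS}, 2012.

\bibitem{OAI} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{QWZZ} Qiu et al. All-but-one MMS allocation for chores. In \emph{WWW}, 2026.

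\end{thebibliography}

\end{document}
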